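\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}

\title{Molino's description by metric completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\'Alvarez L\'opez and Barral Lij\'o, continuing work of \'Alvarez L\'opez and Moreira Galicia, proved that a compact minimal equicontinuous foliated space is the quotient of a $G$-foliated space by a compact group, provided that its holonomy pseudogroup and the closure of this pseudogroup are strongly quasi-analytic. We give a short self-contained proof. The local group $G$ is obtained by completing a local group of holonomy maps with respect to a norm given by Banach's fixed point theorem. The closure of the pseudogroup is never used, so the hypothesis on it can be dropped. We also give short proofs of their two theorems on foliated homogeneity.
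\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}

Molino's theory \cite{Molino} reduces the study of a minimal Riemannian foliation on a closed manifold to that of a Lie foliation. A leaf closure in the bundle of transverse orthonormal frames carries a minimal Lie foliation, and the given foliation is its quotient by a compact Lie group. Ghys proposed equicontinuous foliated spaces as the setting for a topological theory of this kind \cite[Appendix~E]{Molino}. The role of Lie foliations is then played by $G$-foliated spaces, whose transverse changes of coordinates are left translations of a locally compact local group $G$.

Such a theory was developed by \'Alvarez L\'opez and Moreira Galicia \cite{AM}, building on \cite{AC1,AC2}. It was completed by \'Alvarez L\'opez and Barral Lij\'o \cite{AB}, who added the compact group. Their proof forms the closure $\ol\HH$ of the holonomy pseudogroup $\HH$, puts a locally compact topology on a space of germs of $\ol\HH$, and lifts $\HH$ to that space. The lifted pseudogroup is shown to be compactly generated, equicontinuous and strongly locally free, with strongly locally free closure. Finally, a structure theorem from \cite{AC2} produces $G$. This requires the strong quasi-analyticity of both $\HH$ and $\ol\HH$. For totally disconnected transversals, Dyer, Hurder and Lukina \cite{DHL} gave a different construction, free of quasi-analyticity assumptions, which rests on the presentation of these spaces as weak solenoids \cite{CH}.

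In this paper we construct $G$ first, directly from $\HH$, and the rest of the description follows from a single gluing. The terminology is recalled in Section~\ref{s:prelim}. Our main goal is the following.

\begin{mainthm}[{Cf.\ \cite[Theorem~A]{AB}}]\label{mt:A}
Let $X$ be a compact minimal foliated space whose holonomy pseudogroup is equicontinuous and strongly quasi-analytic. There exist a locally compact local group $G$, a compact minimal $G$-foliated space $\widehat X$ with a free foliated right action of a compact group $H$, and a foliated map $\pi:\widehat X\to X$, such that:
\begin{enumerate}
\item $\pi$ induces a homeomorphism $\widehat X/H\to X$; and
\item $\pi$ maps each leaf of $\widehat X$ onto a leaf of $X$ as its holonomy covering.
\end{enumerate}
\end{mainthm}

This is \cite[Theorem~A]{AB} with the hypothesis on $\ol\HH$ deleted. Whether that hypothesis is needed was asked in \cite[Section~8.5.1]{AB}.

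Let us describe the proof (Section~\ref{s:Molino}). The holonomy maps defined on a small transverse ball with center $o$ form a local group $\Gamma$ of isometries, with a length $|\gamma|=d(o,\gamma(o))$. Completing $\Gamma$ with respect to this length only gives back the ball, and the product need not extend because conjugation may be discontinuous. We replace the length by the solution of
\[
\|\gamma\|=\max\Big\{\min\{1,|\gamma|\},\ \tfrac12\sup_{|\eta|<1}\|\eta^{-1}\gamma\eta\|\Big\}\;.
\]
The operations are Lipschitz for this norm, and total boundedness is preserved. So the completion is a locally compact local group $G$, and its elements of length zero form the compact group $H$. The transverse changes of coordinates of $X$ belong to $\Gamma$, and we glue $\widehat X$ by letting them act on $G$.

Several ingredients come from earlier work. Proposition~\ref{p:model} is a version, for minimal pseudogroups, of the extension and isometrization results of \'Alvarez L\'opez and Candel \cite[Proposition~8.9 and Theorem~15.1]{AC1}; we include a direct proof. Local groups of holonomy maps were used by Kellum \cite{Kellum} and in \cite{AC2}. The gluing and the action of $H$ follow the pattern of \cite{AM,AB}. The completion imitates Weil's completion of a locally precompact group \cite{Weil}, and the use of conjugates is a metric analogue of Schlichting's completion \cite{Schlichting}. The new step is Lemma~\ref{l:norm}, which replaces the closure of $\HH$, the topology on its germs, and the structure theorem.

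Our second goal is to reprove the other two main results of \cite{AB}. A foliated space is called ($C^\infty$) \emph{foliated homogeneous} if its foliated homeomorphisms ($C^\infty$ foliated diffeomorphisms) act transitively on it.

\begin{mainthm}[{\cite[Theorem~B]{AB}}]\label{mt:B}
Let $X$ be a compact, minimal, foliated homogeneous foliated space. Then its holonomy pseudogroup $\HH$ is equicontinuous, $\HH$ and $\ol\HH$ are strongly quasi-analytic, and $X$ is $G$-foliated for a locally compact local group $G$.
\end{mainthm}

\begin{mainthm}[{\cite[Theorem~C]{AB}}]\label{mt:C}
For a compact minimal $C^\infty$ foliated space $X$, these properties are equivalent:
\begin{enumerate}
\item\label{i:smooth} $C^\infty$ foliated homogeneity;
\item\label{i:top} foliated homogeneity;
\item\label{i:G} the conclusion of Theorem~\ref{mt:B}.
\end{enumerate}
\end{mainthm}

As in \cite[Theorem~5.2]{CH} and \cite{AB}, Theorem~\ref{mt:B} is deduced from Effros' theorem (Section~\ref{s:homog}). For Theorem~\ref{mt:C} we keep the idea of \cite{AB} of lifting the right translations of $G$ to $X$, but do it with an explicit formula (Section~\ref{s:smooth}). Centers of mass, transverse actions up to leafwise homotopy, and Reeb stability are not needed.

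\section{Preliminaries}\label{s:prelim}

Foliated spaces, their transversals and local groups are assumed to be locally compact, Hausdorff and second countable. See \cite[Chapter~11]{CC} for the basic notions.

\subsection{Pseudogroups}\label{ss:pseudo}

Let $\HH$ be a pseudogroup on a space $T$. Consider sets $S\subset\HH$ that generate $\HH$ and are closed under composition and inversion. Then $\HH$ is called:
\begin{description}
\item[Equicontinuous] if there are such an $S$ and an open cover $\{T_a\}$ of $T$, with compatible metrics $d_a$, so that for each $\epsilon>0$ there is $\delta>0$ for which $d_a(u,v)<\delta$ implies $d_b(h(u),h(v))<\epsilon$ whenever $h\in S$ and both distances are defined.
\item[Strongly quasi-analytic] if there is such an $S$ in which every map that is the identity on a non-empty open set is the identity on its domain.
\end{description}

Suppose that $\HH$ is minimal and has these properties, with sets $S_1$ and $S_2$. By minimality, $\HH$ is equivalent to its restriction to any non-empty open set, so we replace $T$ by one non-empty $T_a$, with $d=d_a$. Let $S$ consist of the homeomorphisms between open subsets of $T_a$ that are restrictions both of a member of $S_1\cup\{\id\}$ and of a member of $S_2\cup\{\id\}$. Then $S$ contains the identity, is closed under composition, inversion and restriction to open sets, and represents every germ of $\HH$. Moreover:
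\begin{itemize}
\item[(E)] For each $\epsilon>0$ there is $\delta>0$ such that $d(u,v)<\delta$ implies $d(h(u),h(v))<\epsilon$ for all $h\in S$ and $u,v\in\dom h$.
\item[(Q)] If $f,h\in S$ have the same germ at some point, then $f=h$ on $\dom f\cap\dom h$.
\end{itemize}
To get (Q), apply strong quasi-analyticity to $fh^{-1}$. All of these properties are inherited by $S|_O=\{\,h\in S\mid\dom h\cup\im h\subset O\,\}$ for any open $O\subset T$.

The \emph{closure} $\ol\HH$ consists of the homeomorphisms between open subsets of $T$ that are locally limits of maps in $S$ in the compact-open topology \cite[Theorem~12.1]{AC1}. We need this definition only to verify the assertion about $\ol\HH$ in Theorem~\ref{mt:B}.

\subsection{Local groups}\label{ss:local}

Following \cite{DG}, a \emph{local group} is a space $G$ with a point $e$, a continuous inversion $G\to G$, and a continuous product defined on an open subset $\Omega\subset G\times G$, subject to these axioms:
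\begin{itemize}
\item the products $eg$ and $ge$ are defined and equal $g$;
\item the products $gg^{-1}$ and $g^{-1}g$ are defined and equal $e$;
\item if $gg'$ and $g'g''$ are defined, then $(gg')g''$ is defined if and only if $g(g'g'')$ is, and in that case they are equal.
\end{itemize}

\subsection{Foliated spaces}\label{ss:fol}

Let $X$ be a compact minimal foliated space of dimension $n$. It is connected because its leaves are dense. We write its charts as $\xi_i=(v_i,p_i):U_i\to D_i\times T_i$, with $D_i\subset\R^n$ a ball; the fibers of $p_i$ are the plaques. A finite atlas is \emph{regular} if each chart is the restriction of a larger chart $\widetilde U_i\to\widetilde D_i\times\widetilde T_i$, with $\ol{U_i}\subset\widetilde U_i$ and $\ol{D_i}\subset\widetilde D_i$, and each plaque of $\widetilde U_i$ meets at most one plaque of $\widetilde U_j$. Then $p_i=h_{ij}p_j$ on $U_i\cap U_j$ for homeomorphisms $h_{ij}:p_j(U_i\cap U_j)\to p_i(U_i\cap U_j)$. The larger charts give extensions $\tilde h_{ij}$, and $\dom h_{ij}$ is relatively compact in $\dom\tilde h_{ij}$. For a \emph{chain} $\II=(i_0,\dots,i_k)$ from $i_0$ to $i_k$, put $h_\II=h_{i_ki_{k-1}}\cdots h_{i_1i_0}$, and define $\tilde h_\II$ likewise.

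The holonomy of a leafwise path is the germ of $h_\II$, for a chain $\II$ covering the path, at the transverse coordinate of its initial point. The \emph{holonomy covering} of a leaf is the connected covering in which a loop lifts to a loop exactly when its holonomy is trivial. We call $X$ a \emph{$G$-foliated space} if it has a regular atlas in which the $T_i$ are open in $G$ and each $h_{ij}$ is the restriction of a left translation. A $C^\infty$ structure is given by an atlas whose changes of leafwise coordinates have leafwise partial derivatives of all orders, continuous in all variables; $C^\infty$ maps are defined in the same way.

The holonomy pseudogroup is defined up to equivalence. Any two representatives have conjugate restrictions to suitable non-empty open sets, and these restrictions are again representatives by minimality. We use a representative $(T,\HH)$ through the following two facts, which just spell out the equivalence. First, $X$ is covered by \emph{$T$-valued charts}: their $T_i$ are open in $T$, and their transverse changes of coordinates locally belong to $\HH$. Second, for a regular atlas of such charts, the germs of $\HH$ from a point of $T_i$ to a point of $T_j$ are exactly the germs, between those points, of the maps $h_\II$ with $\II$ a chain from $i$ to $j$.

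\begin{lem}\label{l:atlas}
If $S\subset\HH$ is closed under restriction and represents every germ of $\HH$, then $X$ has a regular $T$-valued atlas with all $\tilde h_{ij}$ in $S$.
\end{lem}

\begin{proof}
Take finitely many $T$-valued charts, with transverse coordinates $q_a$, and compact subsets $K_a$ of their domains whose interiors cover $X$. Near each point of $K_a\cap K_b$ we have $q_a=hq_b$ for some $h\in S$. By Lebesgue's lemma, a single $h$ serves on any sufficiently small subset of $K_a\cap K_b$. Around each point of $X$ choose product boxes $U\subset\ol U\subset\widetilde U$ of one of these charts, with $\widetilde U$ that small and contained in the corresponding $K_a$. Finitely many of the boxes $U$ cover $X$ and form the required atlas.
\end{proof}

\section{Molino's description}\label{s:Molino}

Let $X$ be as in Theorem~\ref{mt:A}. Represent its holonomy pseudogroup by $(T,\HH)$, with $d$ and $S$ as in Section~\ref{ss:pseudo}.

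\subsection{An isometric model}

\begin{prop}\label{p:model}
After restricting to an open subset of $T$ and changing $d$ to another compatible metric, there is a point $o\in T$, with open balls $B_r=\{\,u\mid d(o,u)<r\,\}$, such that:
\begin{enumerate}
\item the maps in $S$ are isometries, and $B_{10}$ is relatively compact;
\item\label{i:ext} each germ of $\HH$ with source and target in $B_{10}$ is the germ of a unique map in $S$ with domain $B_{10}$.
\end{enumerate}
\end{prop}

\begin{proof}
Take an atlas from Lemma~\ref{l:atlas}, and $\epsilon>0$ such that the $\epsilon$-neighborhood of every $\dom h_{ij}$ lies in $\dom\tilde h_{ij}$. Let $\delta$ be given by (E), and let $V\subset T_1$ be a non-empty open set of diameter less than $\delta$. A germ of $\HH$ from $u\in V$ to a point of $V$ is the germ of some $h_\II$. By induction, all partial compositions of $\tilde h_\II$ are defined on $V$. Indeed, such a composition belongs to $S$, so if it is defined on $V$, it maps $V$ within $\epsilon$ of the image of $u$, and hence into the domain of the next factor. Thus
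\begin{equation}\label{e:ext}
\text{each germ of $\HH$ from $V$ to $V$ extends to some $f\in S$ with $\dom f=V$.}
\end{equation}

For $u,v\in V$, define
\[
d'(u,v)=\sup_{\psi,f}|\psi f(u)-\psi f(v)|\;,
\]
where $f\in S$ has domain $V$, and $\psi:T\to\R$ is $1$-Lipschitz and vanishes outside $V$. By (E), $d'$ is a continuous pseudometric. Taking $f=\id_V$ and $\psi=\max\{0,r-d(u,\cdot)\}$, we get $d'(u,v)\ge\min\{r,d(u,v)\}$ for small $r>0$ depending on $u$. So $d'$ is a compatible metric on $V$.

Let $h\in S|_V$ and $u,v\in\dom h$. If $\psi fh(u)\ne\psi fh(v)$, then $fh$ maps one of $u,v$ into $V$. By \eqref{e:ext} and (Q), $fh$ extends to a map in $S$ with domain $V$, whence $|\psi fh(u)-\psi fh(v)|\le d'(u,v)$. Applying this to $h$ and $h^{-1}$ shows that $h$ preserves $d'$.

Fix $o\in V$. By (E), a small enough $d'$-ball $B$ centered at $o$ is relatively compact in $V$ and satisfies $f(B)\subset V$ for every $f\in S$ with domain $V$ and $f(B)\cap B\ne\emptyset$. Replace $T$ by $V$, $S$ by $S|_V$, and $d$ by the multiple of $d'$ for which $B=B_{10}$. Now \eqref{i:ext} follows from \eqref{e:ext} and (Q).
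\end{proof}

Define
\[
\Gamma=\{\,\gamma\in S\mid\dom\gamma=B_{10},\ \gamma(o)\in B_{10}\,\}\;,\quad
|\gamma|=d(o,\gamma(o))\;,
\]
and $\Gamma_r=\{\,\gamma\in\Gamma\mid|\gamma|<r\,\}$. By minimality and Proposition~\ref{p:model}, the points $\gamma(o)$, $\gamma\in\Gamma_1$, are dense in $B_1$.

Proposition~\ref{p:model}-\eqref{i:ext} gives operations on $\Gamma$. Let $e=\id_{B_{10}}$. For $|\gamma|+|\eta|<10$, let $\gamma\eta\in\Gamma$ extend the germ of $\gamma\circ\eta$ at $o$. Let $\gamma^{-1}\in\Gamma$ extend the germ at $\gamma(o)$ of the inverse map of $\gamma$. By (Q), we have $(\gamma\eta)(u)=\gamma(\eta(u))$ whenever $u,\eta(u)\in B_{10}$, and the compositions $\gamma^{-1}\circ\gamma$ and $\gamma\circ\gamma^{-1}$ are the identity wherever they are defined. Since all of these maps are isometries,
\begin{equation}\label{e:length}
|\gamma\eta|\le|\gamma|+|\eta|\;,\quad|\gamma^{-1}|=|\gamma|\;,\quad|\gamma^{-1}\eta|=d(\gamma(o),\eta(o))\;.
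\end{equation}
If the lengths of the letters of a word add up to less than $10$, then every bracketing of it is defined and agrees near $o$ with the composition of its letters. So such words obey the usual rules of a group. All words used below are of this kind.

\subsection{A norm that controls conjugation}

A \emph{gauge} is a function $N:\Gamma\to[0,1]$ such that
\[
N(e)=0\;,\quad N(\gamma^{-1})=N(\gamma)\;,\quad N(\gamma\eta)\le N(\gamma)+N(\eta)
\]
whenever $\gamma\eta$ is defined, and such that the pseudometric $\rho_N(\gamma,\eta)=N(\gamma^{-1}\eta)$ is totally bounded on $\Gamma_1$. For example, $N_0=\min\{1,|\cdot|\}$ is a gauge by \eqref{e:length}. Uniform limits of gauges are gauges, so the gauges form a complete metric space with the supremum distance.

For any gauge $N$, the pseudometric $\rho_N$ is also totally bounded on $\Gamma_2$. Indeed, since $B_2$ is relatively compact, $\Gamma_2$ is a finite union of sets $\{\,\eta\in\Gamma_2\mid|\gamma^{-1}\eta|<1\,\}$ with $\gamma\in\Gamma_2$, and $\eta\mapsto\gamma^{-1}\eta$ maps such a set isometrically into $\Gamma_1$.

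\begin{lem}\label{l:norm}
There is a gauge $\|\cdot\|\ge N_0$, vanishing only at $e$, such that
\begin{equation}\label{e:conj}
\|\eta^{-1}\gamma\eta\|\le2\|\gamma\|\quad(\gamma\in\Gamma_2,\ \eta\in\Gamma_1)\;.
\end{equation}
\end{lem}

\begin{proof}
Given a gauge $N$, put
\[
N'(\gamma)=\max\Big\{N_0(\gamma),\ \tfrac12\sup_{\eta\in\Gamma_1}N(\eta^{-1}\gamma\eta)\Big\}\quad(\gamma\in\Gamma_2)\;,
\]
and $N'=1$ outside $\Gamma_2$. We claim that $N'$ is a gauge. It is symmetric and vanishes at $e$. Since $N'=1$ outside $\Gamma_1$, subadditivity has to be checked only for two factors in $\Gamma_1$, and there it holds for each function in the supremum and for $N_0$.

To prove total boundedness, let $F\subset\Gamma_1$ be a finite $\epsilon$-net for $\rho_N$. Given $\eta\in\Gamma_1$, choose $\zeta\in F$ with $N(\zeta^{-1}\eta)<\epsilon$. From $\eta^{-1}\gamma\eta=(\zeta^{-1}\eta)^{-1}(\zeta^{-1}\gamma\zeta)(\zeta^{-1}\eta)$ we get $N(\eta^{-1}\gamma\eta)\le N(\zeta^{-1}\gamma\zeta)+2\epsilon$. Therefore
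\begin{equation}\label{e:net}
N'(\gamma)\le\epsilon+N_0(\gamma)+\sum_{\zeta\in F}N(\zeta^{-1}\gamma\zeta)\quad(\gamma\in\Gamma_2)\;.
\end{equation}
In particular, for $\gamma,\gamma'\in\Gamma_1$,
\[
\rho_{N'}(\gamma,\gamma')\le\epsilon+\rho_{N_0}(\gamma,\gamma')+\sum_{\zeta\in F}\rho_N(\gamma\zeta,\gamma'\zeta)\;.
\]
Since $\Gamma_1\zeta\subset\Gamma_2$, the right-hand side is $\epsilon$ plus a finite sum of totally bounded pseudometrics. As $\epsilon$ is arbitrary, the claim follows.

The map $N\mapsto N'$ is a contraction with ratio $1/2$. So the iterates of $N_0$ converge uniformly to a fixed gauge $\|\cdot\|$, which satisfies $\|\cdot\|\ge N_0$ and \eqref{e:conj}. If $\|\gamma\|=0$, then $|\gamma|=0$, and $d(\eta(o),\gamma(\eta(o)))=|\eta^{-1}\gamma\eta|=0$ for all $\eta\in\Gamma_1$. Thus $\gamma$ fixes a dense subset of $B_1$, and $\gamma=e$ by (Q).
\end{proof}

\subsection{The groups $G$ and $H$}

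Let $K$ be the completion of $\Gamma_1$ with respect to the metric $\rho(\gamma,\eta)=\|\gamma^{-1}\eta\|$. It is a compact metric space. By \eqref{e:length} and since $\|\cdot\|\ge N_0$, the map $\gamma\mapsto\gamma(o)$ is uniformly continuous, so it extends to a continuous map $t:K\to\ol{B_1}$. Put
\[
G=t^{-1}(B_1)\;,\quad H=t^{-1}(o)\;,\quad|g|=d(o,t(g))\;.
\]
Then $G$ is locally compact and second countable, $\Gamma_1$ is dense in $G$, and $H$ is compact. The map $t:G\to B_1$ is proper and has dense image, so it is onto.

\begin{prop}\label{p:G}
The operations of $\Gamma_1$ extend to a local group structure on $G$ with these properties:
\begin{enumerate}
\item\label{i:prod} If $|g|+|g'|<1$, then $gg'$ is defined.
\item\label{i:equiv} If $\gamma\in\Gamma_1$ and $\gamma(t(g))\in B_1$, then $\gamma g$ is defined and $t(\gamma g)=\gamma(t(g))$.
\item\label{i:H} $H$ is a topological group, it acts freely on $G$ by right multiplication, and its orbits are the fibers of $t$.
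\end{enumerate}
\end{prop}

\begin{proof}
For elements of $\Gamma_1$, \eqref{e:conj} gives
\begin{align*}
\rho(\gamma^{-1},\eta^{-1})&=\|\gamma(\eta^{-1}\gamma)\gamma^{-1}\|\le2\rho(\gamma,\eta)\;,\\
\|(\gamma\eta)^{-1}\gamma'\eta'\|&\le\|\eta^{-1}(\gamma^{-1}\gamma')\eta\|+\|\eta^{-1}\eta'\|\le2\rho(\gamma,\gamma')+\rho(\eta,\eta')\;.
\end{align*}
Hence the inversion extends continuously to $G$, preserving $|\cdot|$. The set
\[
\Omega=\{\,(g,g')\in G\times G\mid d(t(g^{-1}),t(g'))<1\,\}
\]
is open, and a pair $(\gamma,\eta)\in\Gamma_1\times\Gamma_1$ belongs to it exactly when $|\gamma\eta|<1$. So the product extends to a continuous map $\Omega\to K$. By continuity,
\begin{equation}\label{e:dist}
|gg'|=d(t(g^{-1}),t(g'))\;,\quad d(t(g),t(gg'))=|g'|
\end{equation}
on $\Omega$; in particular, the product takes values in $G$. The axioms of a local group pass from $\Gamma_1$ to $G$ by continuity. For the last axiom, note that the functions $d(t((gg')^{-1}),t(g''))$ and $d(t(g^{-1}),t(g'g''))$ agree on triples from $\Gamma_1$, and hence wherever $gg'$ and $g'g''$ are defined.

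Property \eqref{i:prod} is the triangle inequality. Property \eqref{i:equiv} follows by continuity from $d(\gamma^{-1}(o),t(g))=d(o,\gamma(t(g)))$ and $t(\gamma\eta)=\gamma(t(\eta))$. For $\sigma\in H$, the product $g\sigma$ is always defined by \eqref{i:prod}, and $t(g\sigma)=t(g)$ by \eqref{e:dist}. Thus $H$ is a group acting on $G$, and the action is free because $g^{-1}(g\sigma)=\sigma$. If $t(g)=t(g')$, then $g^{-1}g'$ is defined and belongs to $H$ by \eqref{e:dist}, and $g'=g(g^{-1}g')$.
\end{proof}

\subsection{The space $\widehat X$}

\begin{proof}[Proof of Theorem~\ref{mt:A}]
By Proposition~\ref{p:model} and (Q), every non-empty $h\in S|_{B_{1/2}}$ is the restriction of a unique $[h]\in\Gamma$. Moreover $[h]\in\Gamma_1$, since $|[h]|\le d(o,u)+d(h(u),o)$ for $u\in\dom h$. By uniqueness, $[h'h]=[h'][h]$ when $h'h$ is non-empty. So Proposition~\ref{p:G} gives $H$-equivariant homeomorphisms
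\[
\hat h:t^{-1}(\dom h)\to t^{-1}(\im h)\;,\quad\hat h(g)=[h]g\;,
\]
with $t\hat h=ht$ and $\widehat{h'h}=\hat h'\hat h$, and this lifting is compatible with restrictions.

Apply Lemma~\ref{l:atlas} to $S|_{B_{1/2}}$, and put
\[
\widehat U_i=\{\,(x,g)\in U_i\times G\mid p_i(x)=t(g)\,\}\cong D_i\times t^{-1}(T_i)\;.
\]
Let $\widehat X$ be obtained by identifying $(x,g)\in\widehat U_j$ with $(x,\hat h_{ij}(g))\in\widehat U_i$ for $x\in U_i\cap U_j$. These identifications satisfy the cocycle condition because the maps $h_{ij}$ do. Define $\pi:\widehat X\to X$ by $\pi(x,g)=x$. Over $U_i$, the map $\pi$ is $\id\times t:D_i\times t^{-1}(T_i)\to D_i\times T_i$, which is a proper surjection. Hence $\widehat X$ is compact, Hausdorff and second countable.

The sets $\widehat U_i$ form a foliated atlas whose transverse changes of coordinates are the left translations $\hat h_{ij}$. It is regular, because the same construction applies to the charts $\widetilde U_i$. So $\widehat X$ is a $G$-foliated space and $\pi$ is a foliated map. The formula $(x,g)\sigma=(x,g\sigma)$ respects the identifications, and defines a free foliated right action of $H$ whose orbits are the fibers of $\pi$. The induced continuous bijection $\widehat X/H\to X$ is a homeomorphism by compactness.

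The preimage of a plaque of $U_i$ is a disjoint union of plaques, each of them mapped homeomorphically onto it. So $\pi$ restricts to covering maps between leaves. Consider a leafwise loop based at $x\in U_i$, covered by a chain $\II$ from $i$ to $i$. Its lift from $(x,g)$ ends at $(x,[h_\II]g)$. This lift is closed if and only if $[h_\II]=e$, which by (Q) means that the germ of $h_\II$ at $p_i(x)$ is trivial. Thus these coverings are the holonomy coverings.

It remains to prove minimality. Let $g\in t^{-1}(T_i)$ and $g'\in t^{-1}(T_j)$. Since $|g|+|g'|<1$, there is a sequence $\gamma_k\in\Gamma_1$ converging to $g'g^{-1}$, and then $\gamma_kg\to g'$. For large $k$ we have $\gamma_k(t(g))\in T_j$, so $\gamma_k=[h_\II]$ for a chain $\II$ from $i$ to $j$ with $t(g)\in\dom h_\II$. The lifted chain of plaques joins the plaque of $\widehat U_i$ with coordinate $g$ to the plaque of $\widehat U_j$ with coordinate $\gamma_kg$. Therefore every leaf of $\widehat X$ is dense.
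\end{proof}

\begin{rem}
In \cite{AB}, a local group may be taken to be a neighborhood of the identity in a topological group. As noted there, the two conventions agree: in a locally compact local group, some neighborhood $G'$ of $e$ is of that form \cite[Theorem~1.1]{DG}. In our case, the maps $\hat h$ generate a representative of the holonomy pseudogroup of $\widehat X$. By minimality, we may restrict it to a neighborhood $W$ of $e$ with $W\cup WW^{-1}\subset G'$. Then Lemma~\ref{l:atlas} shows that $\widehat X$ is also $G'$-foliated.
\end{rem}

\section{Homogeneous foliated spaces}\label{s:homog}

We use Effros' theorem \cite{Effros,vanMill}: if a Polish group acts continuously and transitively on a Polish space, then the orbit maps are open.

\begin{proof}[Proof of Theorem~\ref{mt:B}]
A leaf meets a chart in countably many plaques. So a continuous map is foliated exactly when it sends into a single plaque every compact connected subset of a plaque whose image lies in a chart. This property passes to uniform limits. Hence the foliated homeomorphisms form a closed subgroup of the Polish group of homeomorphisms of $X$.

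Fix a metric on $X$ and $\epsilon>0$. By Effros' theorem, the images of a point $x$ under the foliated homeomorphisms that move every point less than $\epsilon/2$ form a neighborhood of $x$. Using a Lebesgue number for these neighborhoods, we see that any two close enough points are related by a foliated homeomorphism that moves every point less than $\epsilon$.

Fix a regular atlas, and consider only foliated homeomorphisms $\phi$ with $\phi(U_i)\subset\widetilde U_i$ for all $i$; this holds when $\phi$ is close to the identity. Such a $\phi$ induces continuous maps $\phi_i:T_i\to\widetilde T_i$ with $\tilde h_{ij}\phi_j=\phi_ih_{ij}$ on $\dom h_{ij}$. Let $d$ be a compatible metric on $\widetilde T_1$, and $V$ a non-empty relatively compact open subset of $T_1$. Apply the previous paragraph to the points of a transversal over $\ol V$. By uniform continuity, for each $\epsilon>0$ there is $\delta>0$ such that, if $u,v\in V$ and $d(u,v)<\delta$, then $v=\phi_1(u)$ for some $\phi$ such that $\phi_1$ moves every point of $V$ less than $\epsilon$. After shrinking $V$, any two of its points are related by some $\phi_1$.

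Let $S$ consist of the restrictions, with open domain and image in $V$, of the maps $h_\II$ for chains $\II$ from $1$ to $1$. Since $\tilde h_\II\phi_1=\phi_1h_\II$ on $\dom h_\II$,
\[
h(v)=\phi_1(h(u))\quad\text{if $h\in S$, $u,v\in\dom h$ and $v=\phi_1(u)$}\;.
\]
This gives (E). It also shows that, for maps $h_k\in S$ defined at $u$ and $v$,
\begin{equation}\label{e:rigid}
h_k(u)\to u\quad\Longrightarrow\quad h_k(v)\to v\;.
\end{equation}
Taking constant sequences, a map in $S$ with a fixed point is the identity on its domain. So $\HH$ is equicontinuous and strongly quasi-analytic, and Section~\ref{s:Molino} applies with this $S$.

Let us show that $H$ is trivial. By \eqref{e:rigid}, $|\gamma_k|\to0$ implies $|\zeta^{-1}\gamma_k\zeta|\to0$ for each $\zeta\in\Gamma_1$. Consider the property of a gauge $N$ that $N(\gamma_k)\to0$ whenever $|\gamma_k|\to0$. It holds for $N_0$, passes from $N$ to $N'$ by \eqref{e:net}, and is preserved by uniform limits. So it holds for $\|\cdot\|$. Any element of $H$ is the limit of a sequence $\gamma_k\in\Gamma_1$ with $|\gamma_k|\to0$, and therefore equals $e$. Thus $t$ and $\pi$ are homeomorphisms, and $X$ is $G$-foliated.

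Finally, identify $B_1$ with $G$, and let $\ol S$ be the set of restrictions of left translations with open domain and image in $B_{1/4}$. A translation taking $u$ to $v$ is given by $vu^{-1}$, which has length less than $1/2$. So $\ol S$ is closed under composition and inversion, and any of its maps with a fixed point is the identity. If maps $h_k\in S|_{B_{1/4}}$ converge to a map $f$ near $u$, then $[h_k]=h_k(u)u^{-1}\to f(u)u^{-1}$, so $f$ is a left translation near $u$. Conversely, since $\Gamma_1$ is dense in $G$, every map in $\ol S$ is locally such a limit. Hence $\ol S$ generates the closure of $\HH|_{B_{1/4}}$, which is therefore strongly quasi-analytic.
\end{proof}

\section{Homogeneity of $C^\infty$ $G$-foliated spaces}\label{s:smooth}

\begin{prop}\label{p:smooth}
Every compact minimal $C^\infty$ $G$-foliated space $X$ is $C^\infty$ foliated homogeneous.
\end{prop}

\begin{proof}
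Cover $X$ by $C^\infty$ charts $\xi_i=(v_i,p_i):U_i\to\R^n\times T_i$, $i=1,\dots,m$, each of them contained in a chart of the $G$-foliated atlas and using its transverse coordinate. Thus $T_i\subset G$, and $p_i=\gamma_{ij}p_j$ on $U_i\cap U_j$ for some $\gamma_{ij}\in G$. Choose $C^\infty$ functions $\lambda_i:X\to[0,1]$, with $\supp\lambda_i\subset U_i$, such that the sets $\{\lambda_i=1\}$ cover $X$.

For $x\in\supp\lambda_i$ and $g$ near $e$, put $y_0=\xi_i^{-1}(v_i(x),p_i(x)g)$. For $k=1,\dots,m$, put
\begin{equation}\label{e:interp}
y_k=\xi_k^{-1}\big((1-\lambda_k(x))\,v_k(y_{k-1})+\lambda_k(x)\,v_k(x),\ p_k(x)g\big)
\end{equation}
if $x\in\supp\lambda_k$, and $y_k=y_{k-1}$ otherwise. Define $\phi_g(x)=y_m$. This point is independent of $y_0$, and hence of $i$, because $\lambda_k(x)=1$ for some $k$.

To see that this construction makes sense, fix $x_0$ and let $J=\{\,j\mid x_0\in\supp\lambda_j\,\}$. For $(x,g)$ near $(x_0,e)$, only indices in $J$ are involved, and we may use one fixed $i\in J$ to define $y_0$. By induction on $k$, the point $y_k$ is defined, is close to $x_0$, and satisfies $p_j(y_k)=p_j(x)g$ for all $j\in J$; here we use that left and right translations commute. Hence \eqref{e:interp} is valid for every $k\in J$, even if $x\notin\supp\lambda_k$. It follows that, near $(x_0,e)$ and in the chart $\xi_j$ with $j\in J$,
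\[
\phi_g(v,u)=(f_g(v,u),ug)\;,\quad f_e(v,u)=v\;,
\]
where $f_g(v,u)$ and all of its $v$-derivatives are continuous in $(v,u,g)$. By compactness, $\phi_g$ is a $C^\infty$ foliated map on the whole of $X$ for $g$ near $e$, and $\phi_g\to\id_X$ uniformly as $g\to e$.

Cover $X$ by finitely many product boxes, with convex plaques, on which $\partial_vf_g$ is within $1/2$ of the identity matrix for all $g$ near $e$. By the inverse function theorem with parameters, $\phi_g$ restricts on each box to an open embedding with $C^\infty$ foliated inverse. For $g$ close enough to $e$, two points with the same image lie in a common box, so $\phi_g$ is injective. Its image is open and compact, and $X$ is connected. Thus $\phi_g$ is a $C^\infty$ foliated diffeomorphism.

Let $x\in\supp\lambda_i$, let $y$ be close to $x$, and take $g=p_i(x)^{-1}p_i(y)$. Then $\phi_g(x)$ and $y$ lie in the same plaque of $U_i$. Let $w$ be the difference between their leafwise coordinates. Multiply the constant vector field $w$ by a $C^\infty$ function that has compact support in $U_i$ and equals $1$ on the segment joining the two points. The time-one map of its flow is a $C^\infty$ foliated diffeomorphism that takes one of them to the other. So the orbits of the group of $C^\infty$ foliated diffeomorphisms are open, and there is only one because $X$ is connected.
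\end{proof}

\begin{proof}[Proof of Theorem~\ref{mt:C}]
Clearly \eqref{i:smooth} implies \eqref{i:top}. Theorem~\ref{mt:B} shows that \eqref{i:top} implies \eqref{i:G}, and Proposition~\ref{p:smooth} shows that \eqref{i:G} implies \eqref{i:smooth}.
\end{proof}

\section{Examples and open problems}\label{s:examples}

\subsection{Wild actions}

Hurder and Lukina \cite[Theorem~1.4]{HL} constructed minimal, equicontinuous, topologically free actions of the discrete Heisenberg group on the Cantor set for which the action of the profinite closure is not locally quasi-analytic. Their suspensions over the Heisenberg nilmanifold satisfy the hypotheses of Theorem~\ref{mt:A}, taking for $S$ the restrictions of the group elements. So the construction of Section~\ref{s:Molino} applies even when limits of holonomy maps are not determined, on neighborhoods of a fixed size, by their germs. For these particular spaces, a Molino space is also provided by \cite{DHL}.

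\subsection{Open problems}

Under their additional hypothesis on $\ol\HH$, the authors of \cite{AB} also show that their description is independent of the choices made. We make no such claim for ours, and the examples of \cite{DHL} indicate that $H$ may depend on the size of the transversal. It would be interesting to know which features of $(G,H)$ are intrinsic in general.

We have used (Q) to construct the invariant metric and the product of $\Gamma$. So the problem of finding a Molino description for all compact minimal equicontinuous foliated spaces \cite[Section~8.5.4]{AB} is not settled here.

\begin{thebibliography}{99}

\bibitem{AB} J.A. \'Alvarez L\'opez and R. Barral Lij\'o, \emph{Molino's description and foliated homogeneity}, Topology Appl. \textbf{260} (2019), 148--177; arXiv:1610.07682.

\bibitem{AC1} J.A. \'Alvarez L\'opez and A. Candel, \emph{Equicontinuous foliated spaces}, Math. Z. \textbf{263} (2009), 725--774.

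\bibitem{AC2} J.A. \'Alvarez L\'opez and A. Candel, \emph{Topological description of Riemannian foliations with dense leaves}, Pacific J. Math. \textbf{248} (2010), 257--276.

\bibitem{AM} J.A. \'Alvarez L\'opez and M.F. Moreira Galicia, \emph{Topological Molino's theory}, Pacific J. Math. \textbf{280} (2016), 257--314.

\bibitem{CC} A. Candel and L. Conlon, \emph{Foliations I}, Graduate Studies in Mathematics, vol.~23, Amer. Math. Soc., Providence, RI, 2000.

\bibitem{CH} A. Clark and S. Hurder, \emph{Homogeneous matchbox manifolds}, Trans. Amer. Math. Soc. \textbf{365} (2013), 3151--3191.

\bibitem{DG} L. van den Dries and I. Goldbring, \emph{Globalizing locally compact local groups}, J. Lie Theory \textbf{20} (2010), 519--524; erratum, ibid. \textbf{22} (2012), 489--490.

\bibitem{DHL} J. Dyer, S. Hurder and O. Lukina, \emph{Molino theory for matchbox manifolds}, Pacific J. Math. \textbf{289} (2017), 91--151.

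\bibitem{Effros} E.G. Effros, \emph{Transformation groups and $C^*$-algebras}, Ann. of Math. (2) \textbf{81} (1965), 38--55.

\bibitem{HL} S. Hurder and O. Lukina, \emph{Prime spectrum and dynamics for nilpotent Cantor actions}, arXiv:2305.00896.

\bibitem{Kellum} M. Kellum, \emph{Uniformly quasi-isometric foliations}, Ergodic Theory Dynam. Systems \textbf{13} (1993), 101--122.

\bibitem{vanMill} J. van Mill, \emph{A note on the Effros theorem}, Amer. Math. Monthly \textbf{111} (2004), 801--806.

\bibitem{Molino} P. Molino, \emph{Riemannian foliations}, Progress in Mathematics, vol.~73, Birkh\"auser, Boston, 1988.

\bibitem{Schlichting} G. Schlichting, \emph{Operationen mit periodischen Stabilisatoren}, Arch. Math. \textbf{34} (1980), 97--99.

\bibitem{Weil} A. Weil, \emph{Sur les espaces \`a structure uniforme et sur la topologie g\'en\'erale}, Hermann, Paris, 1937.

\end{thebibliography}

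\end{document}
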